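\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{titlesec,enumitem,hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rq}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\LZ}{\mathcal{L}_{Z^\gamma}}
\newcommand{\eb}{\overline{\epsilon}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\XC}{X_{\mathscr{C}}}
\newcommand{\ua}{\underline{\alpha}}

\title{A short proof of global existence and modified scattering for the Vlasov-Maxwell system with a small distribution function}
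\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Bigorgne's theorem on the Vlasov-Maxwell system with a small distribution function and a large electromagnetic field. The assumptions are unchanged and the statements on higher order derivatives are included.

The main observation is that velocity averages gain one power of decay under $S+3$, where $S$ is the scaling vector field. Integrating along rays then gives both their optimal decay and the self-similar profiles. The asymptotic vacuum field is obtained by subtracting the advanced field of the plasma. This replaces the construction of a scattering map and improves the rate of approximation to $(1+t+|x|)^{-2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A collisionless plasma made of particles of unit mass and charge evolves according to the Vlasov-Maxwell system
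\begin{gather}
\partial_t f+\hv\cdot\nabla_x f+(E+\hv\times B)\cdot\nabla_v f=0, \label{VM1}\\
\nabla_x\cdot E=\int_{\R^3} f\,\dr v,\qquad \partial_tE=\nabla_x\times B-\int_{\R^3}\hv f\,\dr v, \label{VM2}\\
\nabla_x\cdot B=0,\qquad \partial_tB=-\nabla_x\times E. \label{VM3}
\end{gather}
In these equations,
\begin{itemize}
\item $f(t,x,v)\geq0$ is the distribution function, defined on $\R_+\times\R^3\times\R^3$,
\item $\hv=v/v^0$ is the velocity associated with the momentum $v$, where $v^0=\jv=\sqrt{1+|v|^2}$,
\item $F=(E,B)(t,x)$ is the electromagnetic field.
\end{itemize}
The initial data $(f_0,F_0)$ are always assumed to satisfy the two divergence equations.

\subsection{Small data solutions to the Vlasov-Maxwell system}
Glassey and Strauss \cite{GS87} constructed global solutions for small compactly supported data, using the representation of the field found in \cite{GS86}. Schaeffer \cite{Sc} allowed unbounded momenta. Bigorgne \cite{B20} and Wang \cite{Wang} removed every support condition and estimated the derivatives of the solution. Wei and Yang \cite{WY} showed that only $f_0$ needs to be small, by a method which does not estimate the derivatives of $f$. The recent preprint \cite{OAI} asserts global regularity for large compactly supported $f_0$. It is not used here.

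\subsection{Modified scattering results}
The force acting on a particle decays like $t^{-2}$, so trajectories deviate logarithmically from straight lines; see \cite{IPWW} for the Vlasov-Poisson system. For \eqref{VM1}--\eqref{VM3}, Bigorgne \cite{B} described the asymptotics of $f$, $F$ and their derivatives, for polynomially decaying data and large fields. Pankavich and Ben-Artzi \cite{PB} gave another proof of modified scattering, which Breton \cite{Br} shortened; see also \cite{MPB}. These last works concern compactly supported data and start from the decay estimates of \cite{GS87}. We know of no proof of the full result of \cite{B} other than the original one.

\subsection{Vector field methods}
As in \cite{B}, we commute the equations with the vector fields of Klainerman \cite{Kl}, lifted to phase space following Fajman, Joudioux and Smulevici \cite{FJS}. Some commuted derivatives of $f$ grow logarithmically, yet the source of the Maxwell equations has to be estimated with no loss. In \cite{B}, this is done through the spatial averages of $f$ and, at top order, through the Glassey-Strauss decomposition of $\nabla F$. For Vlasov-wave systems with exponential momentum decay, \cite{B26} uses instead a weight corrected along the flow. We use an identity for the scaling vector field.

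\subsection{The main result}
The following theorem is \cite[Theorem 1.1]{B}, with slightly better exponents. Its complete form is given in Theorems \ref{Th1}--\ref{Th2}.

\begin{Th}\label{Th0}
Smooth and sufficiently decaying data with a small distribution function give rise to a global solution of \eqref{VM1}--\eqref{VM3}, which has the following properties.
\begin{enumerate}
\item There is a solution $F^{\mathrm{vac}}$ of the vacuum Maxwell equations such that $|F-F^{\mathrm{vac}}|\lesssim(1+t+|x|)^{-2}$.
\item There are functions $\mathrm{Lor}(v)$ and $f_\infty(x,v)\geq 0$ such that, with $n=61$,
\begin{gather*}
\big|t^2(E+\hv\times B)(t,x+t\hv)-\mathrm{Lor}(v)\big|\lesssim\jx^2\jv^4\,\frac{\log^n(3+t)}{1+t},\qquad t\geq0,\\
\big\|f(t,\XC(t,\cdot,\cdot),\cdot)-f_\infty\big\|_{L^1_{x,v}\cap L^\infty_{x,v}}\lesssim t^{-1}\log^n(t),\qquad t\geq3,
\end{gather*}
where $\XC(t,x,v)=x+t\hv-\frac{\log t}{v^0}\big(\mathrm{Lor}(v)-(\hv\cdot\mathrm{Lor}(v))\,\hv\big)$.
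\end{enumerate}
\end{Th}

\subsection{Structure of the paper}
Section \ref{S2} contains the notations, the complete statements and the ideas of the proof. Global existence is proved in Sections \ref{S3}--\ref{S5}. Section \ref{S6} treats modified scattering, Section \ref{S7} the scattering of the field and Section \ref{S8} the energy.

\section{Preliminaries and detailed statement of the main result}\label{S2}

\subsection{Basic notations}
We set
$$r=|x|,\qquad e_r=x/r,\qquad \tau_+=1+t+r,\qquad \tau_-=1+|t-r|,\qquad \ell=\log(3+t),$$
as well as $L=\partial_t+\partial_r$, $\underline L=\partial_t-\partial_r$ and $\Box=\partial_t^2-\Delta$. The symbol $\partial$ stands for any of $\partial_t,\partial_{x^i}$. Indices are moved with the metric $\mathrm{diag}(-1,1,1,1)$, repeated indices are summed, and $x^0=t$, $\hv^0=1$.

A pair $G=(E,B)$ is identified with the $2$-form $G_{0i}=E^i$, $G_{ij}=-\varepsilon_{ijk}B^k$. Let
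$$K[G]=E+\hv\times B,\qquad \T_0=\partial_t+\hv\cdot\nabla_x,\qquad \T_G=\T_0+K[G]\cdot\nabla_v,\qquad J(g)^\mu=\int\hv^\mu g\,\dr v.$$
The system then reads $\T_Ff=0$, $\partial^\mu F_{\mu\nu}=J(f)_\nu$, $\dr F=0$. Note that $\nabla_v\cdot K[G]=0$.

Given an orthonormal frame $(e_1,e_2)$ of the spheres, the null components of $G$ are $\alpha_A=G(e_A,L)$, $\ua_A=G(e_A,\underline L)$, $\rho=E\cdot e_r$ and $\sigma=-B\cdot e_r$. They satisfy
\begin{equation}\label{null}
|G|^2=\tfrac12|\alpha|^2+\tfrac12|\ua|^2+\rho^2+\sigma^2,\qquad |\alpha|+|\rho|+|\sigma|\lesssim|E+e_r\times B|+|B-e_r\times E|.
\end{equation}
Along the incoming ray joining $(0,(t+r)e_r)$ to $(t,x)$, the function $\tau_+$ is constant and the integral of $\tau_-^{-1}$ is $O(\ell)$. Therefore
\begin{equation}\label{ray}
|\phi(0,x)|\lesssim\jx^{-p}\quad\text{and}\quad|\underline L\phi|\lesssim\tau_+^{-p}\tau_-^{-1}\qquad\Longrightarrow\qquad|\phi|\lesssim\ell\,\tau_+^{-p}.
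\end{equation}
Implicit constants depend only on the parameters $N,N_v,N_x,\delta$ introduced below.

\subsection{Commutation vector fields}
The letter $Z$ denotes either a translation $\partial$ or one of the homogeneous vector fields
$$\Omega_{0i}=t\partial_{x^i}+x^i\partial_t,\qquad\Omega_{jk}=x^j\partial_{x^k}-x^k\partial_{x^j},\qquad S=t\partial_t+x\cdot\nabla_x.$$
Its lift is $\widehat\Omega_{0i}=\Omega_{0i}+v^0\partial_{v^i}$, $\widehat\Omega_{jk}=\Omega_{jk}+v^j\partial_{v^k}-v^k\partial_{v^j}$, and $\hZ=Z$ in the other cases. A product $\hZ^\beta$, or a product $\mathcal L_{Z^\beta}$ of Lie derivatives, has $|\beta|$ factors, of which $\beta_T$ are translations and $\beta_H$ are homogeneous.

The components of $\mathcal L_ZG-Z(G)$ are constant linear combinations of those of $G$, and $[Z,\partial]$ is zero or, up to sign, a translation. We also recall the elementary inequalities
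\begin{equation}\label{KV}
\tau_-|\partial\phi|\lesssim\sum_Z|Z\phi|,\qquad\tau_+|\Omega_{jk}\phi|\lesssim r\sum_Z|Z\phi|.
\end{equation}

Poincar\'e covariance gives $[\hZ,v^0\T_0]=0$ and $[\hZ,v^0K[G]\cdot\nabla_v]=v^0K[\mathcal L_ZG]\cdot\nabla_v$ for $Z\neq S$. Moreover $[S,\T_0]=-\T_0$ and $[S,K[G]\cdot\nabla_v]=K[\mathcal L_SG-2G]\cdot\nabla_v$. By induction, if $\T_Ff=0$ then
\begin{equation}\label{com}
\T_F\hZ^\beta f=\sum c^\beta_{\gamma\kappa}\,K[\LZ F]\cdot\nabla_v\hZ^\kappa f,\qquad|\kappa|<|\beta|,\quad\gamma_T+\kappa_T=\beta_T,\quad\gamma_H+\kappa_H\leq\beta_H,
\end{equation}
with constant coefficients. Since $K$ is divergence free in $v$, it follows that
\begin{equation}\label{defh}
\T_0\hZ^\beta f=\nabla_v\cdot h_\beta,\qquad h_\beta=\sum_{|\gamma|+|\kappa|\leq|\beta|}\widetilde c^{\,\beta}_{\gamma\kappa}\,K[\LZ F]\,\hZ^\kappa f.
\end{equation}
Likewise, if $G$ solves the Maxwell equations with source $J(g)$, then $\mathcal L_ZG$ solves them with source $J(\hZ g)$ for $Z\neq S$, and $J(Sg+3g)$ for $Z=S$.

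\subsection{The weight preserved by the linear flow}
Let $z=x-t\hv$. From $|z|\geq r-t+t(1-|\hv|)$ and $1-|\hv|\geq\frac12\jv^{-2}$, we get
\begin{equation}\label{gain}
\tau_+\lesssim\jv^2(\tau_-+|z|)\lesssim\tau_-\jv^2\jz,\qquad\qquad\tau_+\lesssim\jv^2\jz\quad\text{if }r\geq t.
\end{equation}
If $t\leq\tau_+/4$, then $\jz\gtrsim\tau_+$. Treating this case separately, and using that $v\mapsto\hv$ has Jacobian $\jv^{-5}$, we find
\begin{equation}\label{disp}
\int\jv^{-5}\jz^{-q}\,\dr v=\int_{|w|<1}\langle x-tw\rangle^{-q}\,\dr w\lesssim\tau_+^{-3},\qquad q>3.
\end{equation}
Let $\Pi=\mathrm{Id}-\hv\otimes\hv$, whose inverse is $\mathrm{Id}+v\otimes v$. In the coordinates $(t,z,v)$, the derivative $v^0\partial_{v^i}$ is the operator
\begin{equation}\label{defD}
\D_i:=v^0\partial_{v^i}+t\,\Pi_{ij}\partial_{x^j}=\widehat\Omega_{0i}-\hv^iS-z^i\partial_t+\hv^i\,z\cdot\nabla_x.
\end{equation}
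As $\D_iz=0$ and $\D_i\hv^j=\Pi_{ij}$, there are polynomials $p_\beta$, of degree at most $|\xi|$ in $z$, such that
\begin{equation}\label{DZ}
\D^\xi\partial_x^\kappa=\sum_{|\beta|\leq|\xi|+|\kappa|}p_\beta(\hv,z)\,\hZ^\beta.
\end{equation}

\subsection{Complete version of the main result}

\begin{Th}\label{Th1}
Let $N\geq3$, $N_v\geq15$ and $N_x>7$. There are $D,\epsilon_0>0$ with the following property. Suppose that $\Lambda\geq\epsilon>0$, that $\eb:=\epsilon e^{D\Lambda}\leq\epsilon_0$, and that $f_0\in C^N$, $F_0\in C^{N+1}$ satisfy
$$\sum_{|\gamma|\leq N+1}\sup_x\,\jx^{2+|\gamma|}|\partial_x^\gamma F_0|\leq\Lambda,\qquad\sum_{|\beta|+|\kappa|\leq N}\sup_{x,v}\,\jv^{N_v+|\kappa|}\jx^{N_x+|\beta|}|\partial_v^\kappa\partial_x^\beta f_0|\leq\epsilon.$$
Then these data give rise to a unique global solution $(f,F)$, which is of class $C^N$, and
\begin{alignat*}{2}
\jv^{N_v-2}\jz^q|\hZ^\beta f|&\lesssim\eb\,\ell^{2q+3\beta_H},\qquad&&|\beta|\leq N,\quad0\leq q\leq N_x,\\
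|\LZ F|&\lesssim\Lambda\,\tau_+^{-1}\tau_-^{-1},&&|\gamma|\leq N-1,\\
(|\alpha|+|\rho|+|\sigma|)(\LZ F)&\lesssim\Lambda\,\ell\,\tau_+^{-2},&&|\gamma|\leq N-2.
\end{alignat*}
\end{Th}

Uniqueness is meant among $C^1$ solutions whose field is bounded in $L^2_x\cap L^\infty_x$ on bounded time intervals. Let $\overline F=(\frac{Q_F}{4\pi r^2}e_r,0)$ be the Coulomb field of the total charge $Q_F=\iint f_0\,\dr x\dr v$.

\begin{Th}\label{Th2}
Let $0<\delta\leq1$ and $n=5N_x+7N$. In the setting of Theorem \ref{Th1}, assume also that
\begin{equation}\label{extra}
\sum_{|\gamma|\leq N+1}\sup_{|x|\geq1}\,\jx^{2+\delta+|\gamma|}|\partial_x^\gamma(F_0-\overline F)|\leq\Lambda.
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item There is $Q_\infty\in C^{N-1}\cap L^1\cap L^\infty(\R^3_v)$ such that, for $|\beta|\leq N-1$,
$$\jv^{N_v-3}\Big|\int\hZ^\beta f(t,x,v)\,\dr x-Q^\beta_\infty(v)\Big|\lesssim\eb\,\frac{\ell^n}{1+t}.$$
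Here $Q^\beta_\infty$ is the image of $Q_\infty$ under an explicit differential operator of order at most $|\beta|$, which is the identity if $|\beta|=0$.
\item For $|\beta|\leq N-1$, $t>0$ and $v\in\R^3$,
$$\big|t^3J(\hZ^\beta f)^\mu(t,t\hv)-\hv^\mu\jv^5Q^\beta_\infty(v)\big|\lesssim\eb\,\ell^nt^{-1}.$$
In the region $r\geq t$, we have $|J(\hZ^\beta f)|\lesssim\eb\,\ell^n\tau_+^{-7}$.
\item For $G=\LZ F$ with $|\gamma|\leq N-1$, there is $G^\infty(v)$ such that
$$|t^2G(t,x+t\hv)-G^\infty(v)|\lesssim\Lambda\jx^2\jv^4\,\ell^n(1+t)^{-\delta}.$$
The profile $F^\infty$ is $C^{N-1}$, and $G^\infty$ is given by its derivatives of order at most $|\gamma|$.
\item Let $\Gamma[G]=\frac1{v^0}\Pi K[G^\infty(v)]$ and $\XC=x+t\hv-\log(t)\,\Gamma[F]$. There is a nonnegative $f_\infty\in C^{N-2}\cap L^1\cap L^\infty$ such that, for $t\geq3$ and $|\xi|+|\kappa|\leq N-2$,
$$\jv^{N_v-5+|\xi|}\jx^{N_x-2-|\xi|}\,\big|\partial_v^\xi\partial_x^\kappa\big(f(t,\XC,v)-f_\infty(x,v)\big)\big|\lesssim\eb\,t^{-\delta}\log^n(t).$$
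\item Let $\widehat\Omega^{\mathrm{mod}}=\widehat\Omega-\log(t)\,\Gamma[\mathcal L_\Omega F]\cdot\nabla_x$, for $\Omega$ a boost or a rotation, and $S^{\mathrm{mod}}=S+\log(t)\,\Gamma[F]\cdot\nabla_x$. Then $|\widehat\Omega^{\mathrm{mod}}f|+|S^{\mathrm{mod}}f|\lesssim\eb$ for $t\geq1$.
\item For $|\gamma|\leq N-3$, there is a radiation field $\ua^{\mathcal I^+}_\gamma$ on $\R\times\mathbb S^2$ such that
$$\big|r\ua(\LZ F)(t,x)-\ua_\gamma^{\mathcal I^+}(t-r,e_r)\big|\lesssim\Lambda\,\tau_+^{-1}\log(2+\tau_+).$$
The radiation field $\ua^{\mathcal I^+}$ of $F$ is $C^{N-3}$, and $\ua^{\mathcal I^+}_\gamma$ is given by its derivatives.
\item There is a vacuum solution $F^{\mathrm{vac}}\in C^{N-1}$ with $|\LZ(F-F^{\mathrm{vac}})|\lesssim\eb\,\tau_+^{-2}$ for $|\gamma|\leq N-1$.
\item For all $t\geq0$,
$$\iint v^0f\,\dr x\dr v+\frac12\int|F|^2\dr x=\iint v^0f_\infty\,\dr x\dr v+\frac14\int_\R\int_{\mathbb S^2}|\ua^{\mathcal I^+}|^2\,\dr\omega\dr u.$$
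\end{enumerate}
\end{Th}

\begin{Rq}
These statements contain \cite[Theorems 2.10--2.11]{B}, in the numbering of the arXiv version, where the weight $\mathbf z$ is comparable to $\jz$. In that paper, (g) is obtained for $N\geq10$ and $|\gamma|\leq N-10$, with the rates $\tau_+^{-1-q}$, $q<1$. Theorem \ref{Th0} is the case $N=3$, $N_x\leq8$, $\delta=1$, with $\mathrm{Lor}=K[F^\infty]$.
\end{Rq}

\subsection{Key ingredients of the proof}
We take from \cite{B} the commuted equations, the inequality \eqref{gain}, the use of the null structure of the force and the logarithmic hierarchy. Thus Lemma \ref{force} and Proposition \ref{point} are a rearrangement of its estimates for $f$. The truncated Coulomb field of Section \ref{S6} and the modified characteristics also come from \cite{B}. Iterating in a class of decaying fields is the scheme of \cite{GS87,WY}. The simplifications are the following.

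\begin{enumerate}
\item For any function $g$,
\begin{equation}\label{key}
(S+3)g=t\,\T_0g+\nabla_x\cdot(zg).
\end{equation}
After integration in $v$, both terms on the right are $O(t^{-4})$ up to logarithms. Hence $t^3\int g\,\dr v$ has an integrable derivative along rays, and the logarithms disappear. This one estimate gives the optimal decay, the profile of the current and the profile of the field. In \cite{B}, the cancellation in $S+3$ is instead deduced from the asymptotics.

\item A single integration by parts, due to Glassey and Strauss \cite{GS86} (see also \cite{BGP}), handles all orders. At top order we repeat it in one term, away from the vertex of the cone. We need no decomposition of $\nabla F$, no explicit kernel and no singular integral.

\item The regularity of $f_\infty$ follows by differentiating the formula for $\partial_t[f(t,\XC,v)]$. Its decay absorbs all logarithmic losses, so modified vector fields are never iterated.

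\item We define $F^{\mathrm{vac}}$ as $F$ minus the advanced field. This is Dirac's outgoing field \cite{Di}; the retarded field of a plasma is studied in \cite{Ca}. It replaces the scattering map of \cite{B} and the theorem of Lindblad and Schlue \cite{LS} on which that map relies.
\end{enumerate}

\section{Strategy of the proof and the class of fields}\label{S3}

For $M>0$, let $\mathcal X_M$ be the set of the $2$-forms $F$ of class $C^N$ on $\R_+\times\R^3$ such that
\begin{alignat}{2}
|\LZ F|&\leq M\tau_+^{-1}\tau_-^{-1},&&|\gamma|\leq N-1,\tag{H1}\label{H1}\\
|\LZ F|&\leq M\big(\tau_+^{-1}\tau_-^{-1}+\ell\,\tau_+^{-2}\big),\qquad&&|\gamma|=N,\tag{H2}\label{H2}\\
|\partial^\mu(\LZ F)_{\mu\nu}|&\leq M\tau_+^{-3},&&|\gamma|\leq N-2.\tag{H3}\label{H3}
\end{alignat}
Given $F\in\mathcal X_M$, let $f\in C^N$ solve $\T_Ff=0$ with data $f_0$. The current $J(f)$ is conserved, so the Maxwell equations with source $J(f)$ and data $F_0$ have a solution $F^*$.

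\begin{Pro}\label{main}
There is $C_0=C_0(N,N_v,N_x)$ such that $F^*\in\mathcal X_{M^*}$, with $M^*=C_0(\Lambda+\epsilon e^{C_0M})$.
\end{Pro}

Until this is proved, $F\in\mathcal X_M$ is fixed. We write $\epsilon_M$ for $\epsilon e^{CM}$, where $C=C(N,N_v,N_x)$ may increase from line to line. We begin with the good components of the field.

\begin{Lem}\label{good}
Let $G=(E,B)$ satisfy $|G|+\sum_Z|ZG|\lesssim M\tau_+^{-1}\tau_-^{-1}$ and $|\partial^\mu G_{\mu\nu}|\lesssim M\tau_+^{-3}$. Then
$$|E+e_r\times B|\lesssim M\ell\,\tau_+^{-2},\qquad|\partial E+e_r\times\partial B|\lesssim M\tau_+^{-2}\tau_-^{-1}.$$
\end{Lem}

\begin{proof}
Let $W[G]=tE+x\times B$, that is $W[G]_j=x^\mu G_{\mu j}$. The identity
$$x^\mu\partial_\lambda G_{\mu\nu}=(x^\mu\partial_\lambda-x_\lambda\partial^\mu)G_{\mu\nu}+x_\lambda\,\partial^\mu G_{\mu\nu}$$
shows that $W[\partial G]$ and $\partial W[G]$ are $O(M\tau_+^{-1}\tau_-^{-1})$. By \eqref{ray}, $|W[G]|\lesssim M\ell\,\tau_+^{-1}$. To conclude, apply the inequality $\tau_+|E+e_r\times B|\lesssim|W[G]|+\tau_-|G|$ to $G$ and to $\partial G$, and use \eqref{KV}.
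\end{proof}

\section{Estimates for the distribution function}\label{S4}

\subsection{The Lorentz force along characteristics}
Set
$$\zeta=1-e_r\cdot\hv,\qquad a=\frac{\ell}{\tau_+}+\frac{\zeta}{\tau_-},\qquad b=\frac{\ell^2}{\tau_+^2}+\frac{\zeta}{\tau_-^2},\qquad k_\gamma=\frac{\tau_+}{v^0}\big|K[\LZ F]\big|.$$

\begin{Lem}\label{force}
We have $k_\gamma\lesssim Ma$ if $|\gamma|\leq N-2$, and $k_\gamma\lesssim Mv^0a$ if $N-1\leq|\gamma|\leq N$. When $\gamma_T\geq1$, one can replace $a$ by $b$. Along any characteristic of $\T_F$,
\begin{equation}\label{ab}
\int_0^ta\,\dr s\lesssim\ell^2,\qquad\int_0^\infty(a\,\ell^{-3}+b)\,\dr s\lesssim1.
\end{equation}
\end{Lem}

\begin{proof}
Let $G=(E,B)=\LZ F$. If $\gamma_T\geq1$, then $G$ is a combination of fields $\partial\mathcal L_{Z^{\gamma'}}F$ with $|\gamma'|<|\gamma|$. In that case the bounds \eqref{H1}--\eqref{H2} improve by a factor $\tau_-^{-1}$, by \eqref{KV}.

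Since $\jv^{-2}\leq2\zeta$ and $|\hv-e_r|^2\leq2\zeta$, we have
$$\frac{|K[G]|}{v^0}\lesssim\sqrt\zeta\,|E+e_r\times B|+\zeta|G|.$$
For $|\gamma|\leq N-2$, Lemma \ref{good} then gives $k_\gamma\lesssim Ma$. If also $\gamma_T\geq1$, it gives $k_\gamma\lesssim M(\sqrt\zeta\,\tau_+^{-1}\tau_-^{-1}+\zeta\tau_-^{-2})\lesssim Mb$. For $|\gamma|\geq N-1$, we have $v^0k_\gamma\lesssim M(\tau_-^{-1}+\ell\tau_+^{-1})$, and $v^0k_\gamma\lesssim M(\tau_-^{-2}+\ell^2\tau_+^{-2})$ if $\gamma_T\geq1$. It remains to use $1\leq2\jv^2\zeta$.

Along a characteristic, $u=t-r$ satisfies $\dot u=\zeta\in(0,2]$ almost everywhere. Taking $u$ as the variable, we get $\int_0^t\zeta\tau_-^{-1}\dr s\lesssim\ell$ and $\int_0^\infty\zeta\tau_-^{-2}\dr s\leq2$. This bounds the integrals of $a$ and $b$. The bound for $a\ell^{-3}$ follows by an integration by parts, because $\ell^{-2}(3+t)^{-1}$ is integrable.
\end{proof}

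\subsection{Pointwise bounds}
Let $j_\beta=\max(0,|\beta|-N+2)$, so that $j_\beta\leq2$ for $|\beta|\leq N$.

\begin{Pro}\label{point}
For $|\beta|\leq N$ and $0\leq q\leq N_x$, we have $|\hZ^\beta f|\lesssim\epsilon_M\,\ell^{2q+3\beta_H}\jv^{j_\beta-N_v}\jz^{-q}$.
\end{Pro}

\begin{proof}
By \eqref{H1} and \eqref{KV}, $|\partial^kF(0,x)|\lesssim M\jx^{-2-k}$ for $k\leq N-1$. Expressing time derivatives through the Vlasov equation, we obtain
\begin{equation}\label{init}
|\hZ^\beta f(0,x,v)|\lesssim\epsilon_M\jx^{-N_x}\jv^{-N_v},\qquad|\beta|\leq N.
\end{equation}
Consider the characteristic issued from $(x_0,v_0)$. Along it, $|\dot v|/v^0\lesssim Ma/\tau_+\lesssim Ma\ell^{-3}$ and $|\dot z|=t|\Pi K[F]|/v^0\lesssim Ma$. By \eqref{ab},
\begin{equation}\label{flow}
\jv\leq e^{CM}\langle v_0\rangle,\qquad\jz\lesssim(1+M)\,\ell^2\langle x_0\rangle.
\end{equation}
Let $\mathcal E(t)$ be the value of $\sum_{|\beta|\leq N}\jv^{-j_\beta}\ell^{-3\beta_H}|\hZ^\beta f|$ on this characteristic. Since $v^0\partial_{v^i}=\widehat\Omega_{0i}-t\partial_{x^i}-x^i\partial_t$, each term of \eqref{com} is bounded by a sum of terms
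$$\tau_+^{-1}k_\gamma\,|\widehat\Omega_{0i}\hZ^\kappa f|\qquad\text{and}\qquad k_\gamma\,|\partial\hZ^\kappa f|.$$
We compare the weights of these derivatives, which have order $|\kappa|+1\leq|\beta|$, with those of $\hZ^\beta f$.
\begin{itemize}
\item If $|\gamma|\geq N-1\geq2$, then $|\kappa|+1\leq|\beta|-1$ and $j_\beta\geq1$. The index $j$ therefore drops by at least one, which pays for the factor $v^0$ in Lemma \ref{force}.
\item The derivative $\widehat\Omega_{0i}\hZ^\kappa$ has at most $\beta_H+1$ homogeneous factors. It contributes $Ma\,\ell^3\tau_+^{-1}\mathcal E\lesssim Ma\,\ell^{-3}\mathcal E$.
\item For $\partial\hZ^\kappa$, either $\kappa_H<\beta_H$, and the contribution is $Ma\,\ell^{-3}\mathcal E$; or $\kappa_H=\beta_H$, which forces $\gamma_T\geq1$, and the contribution is $Mb\,\mathcal E$.
\end{itemize}
Differentiating $\jv^{-j_\beta}$ contributes $Ma\,\ell^{-3}\mathcal E$, and $\ell^{-3\beta_H}$ is nonincreasing. Hence $\dot{\mathcal E}\lesssim M(a\ell^{-3}+b)\mathcal E$, so $\mathcal E(t)\leq e^{CM}\mathcal E(0)$. We conclude with \eqref{init} and \eqref{flow}.
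\end{proof}

From now on, $m=2N_x+3N+1$. By \eqref{gain}, $|\LZ F|\lesssim M\ell\,\tau_+^{-2}\jv^2\jz$ for $|\gamma|\leq N$. Consequently, for $|\beta|\leq N$,
\begin{equation}\label{hb}
|h_\beta|\lesssim\epsilon_M\,\ell^m\tau_+^{-2}\jv^{4-N_v}\jz^{1-N_x},
\end{equation}
and the same bound holds for $\hZ h_\beta$ if $|\beta|\leq N-1$. By \eqref{disp} and $N_v\geq15$,
\begin{equation}\label{crude}
\int\jv^{10-j_\beta}\jz^2|\hZ^\beta f|\,\dr v\lesssim\epsilon_M\,\ell^m\tau_+^{-3},\qquad\int\jv^6|h_\beta|\,\dr v\lesssim\epsilon_M\,\ell^m\tau_+^{-5}.
\end{equation}

\subsection{Optimal decay of velocity averages}
The next result is the central step.

\begin{Pro}\label{aver}
Let $|\beta|\leq N-1$ and let $\psi(v)$ satisfy $|\psi|+|\nabla_v\psi|\leq\jv^6$. Then $\varrho=\int\psi\,\hZ^\beta f\,\dr v$ satisfies
$$|(S+3)\varrho|\lesssim\epsilon_M\,\ell^m\tau_+^{-4},\qquad|\varrho|\lesssim\epsilon_M\,\tau_+^{-3}.$$
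\end{Pro}

\begin{proof}
Let $g=\hZ^\beta f$. By \eqref{key} and \eqref{defh},
$$(S+3)\varrho=-t\int\nabla_v\psi\cdot h_\beta\,\dr v+\int\psi\,\nabla_x\cdot(zg)\,\dr v.$$
The first term is controlled by \eqref{crude}. So is the second if $t\leq\tau_+/4$, since then $\jz\gtrsim\tau_+$. Otherwise, we use $t\partial_{x^j}=(\delta_{ij}+v^iv^j)(\D_i-v^0\partial_{v^i})$ and $\D_iz=0$, and we integrate by parts:
$$t\int\psi\,\nabla_x\cdot(zg)\,\dr v=\int\psi\,(\delta_{ij}+v^iv^j)\,z^j\,\D_ig\,\dr v+\int\partial_{v^i}\big(v^0\psi\,(\delta_{ij}+v^iv^j)\big)\,z^jg\,\dr v.$$
By \eqref{defD}, the integrands are $O\big(\jv^8\jz^2\sum|\hZ g|+\jv^9\jz|g|\big)$. As $j_\beta\leq1$, \eqref{crude} gives the first estimate.

On $\{t+r\leq1\}$, \eqref{crude} yields $|\varrho|\lesssim\epsilon_M$. If $t+r=1$ and $\lambda\geq1$, then
$$\Big|\frac{\dr}{\dr\lambda}\big(\lambda^3\varrho(\lambda t,\lambda x)\big)\Big|=\lambda^2\big|(S+3)\varrho\big|(\lambda t,\lambda x)\lesssim\epsilon_M\,\frac{\log^m(3+\lambda)}{\lambda^2}.$$
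The right side is integrable, which proves the second estimate.
\end{proof}

\section{Estimates for the electromagnetic field}\label{S5}

\subsection{Integration by parts on the backward cone}
Fix $(t,x)$ and write $\omega=y/|y|$ and $[g]=g(t-|y|,x+y,v)$. Let $\Sy_p$ be the set of smooth functions $\psi(\omega,v)$ such that any $k$ derivatives, taken on $\mathbb S^2$ or along the $v^0\partial_{v^i}$, produce a function which is $O(\jv^{p+k})$. For $\psi\in\Sy_6$, Proposition \ref{aver} applies to $\psi(\omega,\cdot)$, uniformly in $\omega$.

\begin{Lem}\label{ibp}
Let $\psi\in\Sy_p$, $j\in\{1,2\}$, and let $\partial$ be a translation. There are $\psi_1,\psi_3\in\Sy_{p+2}$ and $\psi_2\in\Sy_{p+3}$ such that, for $g\in C^1$ and $0<R_1<R_2\leq t$,
$$\int_{R_1\leq|y|\leq R_2}\psi\,[\partial g]\frac{\dr y}{|y|^j}=\int_{R_1\leq|y|\leq R_2}\Big(\psi_1[\T_0g]+\frac{\psi_2[g]}{|y|}\Big)\frac{\dr y}{|y|^j}+\bigg[\frac1{R^j}\int_{|y|=R}\psi_3[g]\,\dr S\bigg]_{R=R_1}^{R=R_2}.$$
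\end{Lem}

\begin{proof}
Let $\theta=1+\omega\cdot\hv\geq\frac12\jv^{-2}$. The chain rule gives $\nabla_y[g]=[\nabla_xg]-\omega[\partial_tg]$, whence
$$[\partial_tg]=\theta^{-1}\big([\T_0g]-\hv\cdot\nabla_y[g]\big),\qquad[\nabla_xg]=\nabla_y[g]+\omega\,[\partial_tg].$$
The result follows from the divergence theorem, provided that $\theta^{-1}\in\Sy_2$. The first derivatives of $\theta$ are $\omega+\hv-\theta\omega$ on the sphere and $\omega+\hv-\theta\hv$ along $v^0\nabla_v$. Since $|\omega+\hv|^2\leq2\theta$, they are $O(\sqrt\theta)=O(\jv\theta)$. The higher ones are $O(1)=O(\jv^2\theta)$. So $k$ derivatives of $\theta^{-1}$ are $O(\jv^k\theta^{-1})$.
\end{proof}

Let $G=\LZ F^*$ with $|\gamma|\leq N$. Its source is $J(g)$, where $g$ is a combination of the $\hZ^\beta f$ with $|\beta|\leq|\gamma|$. We have $\T_0g=\nabla_v\cdot h$, where $h$ is the same combination of the $h_\beta$. The components of $G=(E,B)$ satisfy
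\begin{equation}\label{wave}
\Box E=-\int(\nabla_xg+\hv\,\partial_tg)\,\dr v,\qquad\Box B=-\int\hv\times\nabla_xg\,\dr v.
\end{equation}
Apply Lemma \ref{ibp} to the retarded potential, with $p=0$, $j=1$, $R_1\to0$ and $R_2=t$, and integrate by parts in $v$. Componentwise, we obtain the Glassey-Strauss decomposition
\begin{equation}\label{GS}
G=G^{\mathrm{hom}}+\underbrace{\frac1t\int_{|y|=t}\int\psi^{b}[g]\,\dr v\dr S}_{G^{b}}+\underbrace{\int_{|y|\leq t}\int\psi^T[g]\,\frac{\dr v\dr y}{|y|^2}}_{G^T}+\underbrace{\int_{|y|\leq t}\int\nabla_v\psi^S\cdot[h]\,\frac{\dr v\dr y}{|y|}}_{G^S}.
\end{equation}
Here $\psi^b,\psi^S\in\Sy_2$, $\psi^T\in\Sy_3$, and $G^{\mathrm{hom}}$ is the free wave with the Cauchy data of $G$. No derivative of $g$ or $h$ appears in \eqref{GS}. By mollification it thus holds for $|\gamma|=N$ as well, and it shows that $F^*\in C^N$.

\subsection{Integral bounds}
Let $I_{j,q}=\int_{|y|\leq t}[\tau_+]^{-q}|y|^{-j}\,\dr y$.

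\begin{Lem}\label{int}
The mean of $\langle x+y\rangle^{-q}$ over $\{|y|=t\}$ is $O(\tau_+^{-2}\tau_-^{2-q})$ if $q>2$, and $O(\tau_+^{-1}\tau_-^{-1})$ if $q=2$. Moreover,
$$I_{1,q}\lesssim\frac{\tau_-^{3-q}}{\tau_+}\quad(q>3),\qquad I_{2,3}\lesssim\frac{\log(2\tau_+/\tau_-)}{\tau_+^2},\qquad I_{2,4}\lesssim\frac1{\tau_+^2\tau_-},\qquad\int_{1\leq|y|\leq t}\frac{\dr y}{[\tau_+]^2|y|^3}\lesssim\frac\ell{\tau_+^2}.$$
\end{Lem}

\begin{proof}
We use $\tau_+-\tau_-=2\min(t,r)$ and
$$\int_{|y|=R}\phi(|x+y|)\,\dr S=\frac{2\pi R}r\int_{|r-R|}^{r+R}\phi(\lambda)\,\lambda\,\dr\lambda.$$
If $\tau_-\geq\tau_+/2$, the means are bounded using $\langle x+y\rangle\gtrsim\tau_-$. Otherwise $t,r\geq\tau_+/4$ and we apply the formula.

In $I_{1,q}$, replace the variable $R$ by $w=1+t-R+\lambda\in[\tau_-,\tau_+]$. As $0\leq\lambda\leq w$, we get $I_{1,q}\leq\frac\pi r\int_{\tau_-}^{\tau_+}w^{2-q}\,\dr w$. The same two cases give the bound for $q>3$, together with $I_{1,3}\lesssim\tau_+^{-1}\log(2\tau_+/\tau_-)$ and $I_{1,2}\lesssim1$. For the remaining integrals, use $[\tau_+]\geq\tau_+/2$ on $\{|y|\leq\tau_+/4\}$, and $|y|^{-j}\lesssim\tau_+^{1-j}|y|^{-1}$ elsewhere.
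\end{proof}

By Kirchhoff's formula, the first assertion implies, for $q\geq2$,
\begin{equation}\label{Kir}
\Box\phi=0,\quad(|\phi|+\jx|\partial\phi|)(0,x)\lesssim\jx^{-q}\qquad\Longrightarrow\qquad|\phi|\lesssim\tau_+^{-1}\tau_-^{1-q}.
\end{equation}

\subsection{Proof of Proposition \ref{main}}
The bound \eqref{H3} for $F^*$ follows from Proposition \ref{aver}. We now estimate the terms of \eqref{GS}.

At $t=0$, the Maxwell equations express the time derivatives of $F^*$ through spatial derivatives of $F_0$ and derivatives of $J(f)$. By \eqref{init}, $(|G|+\jx|\partial G|)(0,x)\lesssim(\Lambda+\epsilon_M)\jx^{-2}$. Thus $|G^{\mathrm{hom}}|\lesssim(\Lambda+\epsilon_M)\tau_+^{-1}\tau_-^{-1}$ by \eqref{Kir}.

By \eqref{init} and Lemma \ref{int}, $|G^b|\lesssim\epsilon_M\tau_+^{-1}\tau_-^{-2}$. By \eqref{crude}, $G^S$ is bounded by both $\epsilon_MI_{1,9/2}$ and $\epsilon_M\ell^mI_{1,5}$. Therefore
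\begin{equation}\label{bS}
|G^b|+|G^S|\lesssim\epsilon_M\,\tau_+^{-1}\min\big(\tau_-^{-3/2},\ell^m\tau_-^{-2}\big).
\end{equation}
If $|\gamma|\leq N-1$, Proposition \ref{aver} gives
\begin{equation}\label{GT}
|G^T|\lesssim\epsilon_MI_{2,3}\lesssim\epsilon_M\,\tau_+^{-2}\log(2\tau_+/\tau_-)\lesssim\epsilon_M\min\big(\tau_+^{-1}\tau_-^{-1},\ell\,\tau_+^{-2}\big).
\end{equation}
This proves \eqref{H1} for $F^*$.

For \eqref{H2}, it remains to bound by $\epsilon_M\ell\,\tau_+^{-2}$ the contribution to $G^T$ of a term $\hZ g'$, where $g'=\hZ^\beta f$ and $|\beta|=N-1$. By \eqref{crude}, the region $|y|\leq1$ contributes $O(\epsilon_M\ell^m\tau_+^{-3})$, which is acceptable. On $1\leq|y|\leq t$, we write
$$\hZ g'=\partial_\mu(Z^\mu g')+\partial_{v^i}(V^ig')+c\,g'.$$
Here $Z^\mu$ is affine in $(t,x)$, and $V^i/v^0$ and $c$ are polynomials in $\hv$. After an integration by parts in $v$, the last two terms give averages of $g'$ against elements of $\Sy_4$. They contribute $O(\epsilon_MI_{2,3})$.

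To the first term we apply Lemma \ref{ibp} with $p=3$ and $j=2$. We have $|Z^\mu|\leq\tau_+$ and
$$\T_0(Z^\mu g')=(\T_0Z^\mu)\,g'+Z^\mu\,\nabla_v\cdot h_\beta,\qquad\T_0Z^\mu\in\Sy_0.$$
All the kernels belong to $\Sy_6$. We use Proposition \ref{aver} for the averages of $g'$, \eqref{crude} for those of $h_\beta$, and \eqref{init} on the sphere $|y|=t$. The result is bounded by
$$\epsilon_M\bigg(I_{2,3}+\int_{1\leq|y|\leq t}\frac{\dr y}{[\tau_+]^2|y|^3}+\frac1{\tau_+^2}+\frac1{t^2}\int_{|y|=t}\langle x+y\rangle^{1-N_x}\dr S\bigg)\lesssim\epsilon_M\frac\ell{\tau_+^2}.$$
This proves Proposition \ref{main}. \qed

\subsection{Proof of Theorem \ref{Th1}}
Take $M=4C_0\Lambda$, $D\geq4C_0^2$ and $\epsilon_0=\min(1,(4C_0^2)^{-1})$. Then $\epsilon e^{C_0M}\leq3\Lambda$. Indeed, this follows from $\epsilon\leq\Lambda$ if $4C_0^2\Lambda\leq1$, and from $\eb\leq\epsilon_0$ otherwise. So $F\mapsto F^*$ preserves $\mathcal X_M$.

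Let $F^{(0)}=0$ and $F^{(k+1)}=(F^{(k)})^*$, and let $f^{(k)}$ be the distribution function associated with $F^{(k)}$. Set
$$d_k(t)=\|F^{(k+1)}-F^{(k)}\|_{L^2_x},\qquad e_k(t)=\|\jv^2(f^{(k+1)}-f^{(k)})\|_{L^2_{x,v}}.$$
The Maxwell energy estimate and the Cauchy-Schwarz inequality in $v$ give $d_{k+1}(t)\lesssim\int_0^te_k$. Moreover,
$$\T_{F^{(k+1)}}(f^{(k+1)}-f^{(k)})=-K[F^{(k+1)}-F^{(k)}]\cdot\nabla_vf^{(k)},$$
and $|\nabla_vf^{(k)}|\leq C_T\jv^{-13}$ on $[0,T]$. Hence $e_k(t)\leq C_T\int_0^td_k$, and the iterates converge in $L^2$ on $[0,T]$, for every $T$. By the uniform bounds they converge in $C^{N-1}_{\mathrm{loc}}$ to a solution $(f,F)$, whose derivatives of order $N$ obey the same bounds almost everywhere. The same difference estimate gives uniqueness.

These top order derivatives are continuous. To see this, let $U=(\jv^{10}\hZ^\beta f,\LZ F)_{|\beta|=|\gamma|=N}$. Together, \eqref{GS} and the integral of \eqref{com} along characteristics form a linear equation $U=U_0+\mathcal VU$. On $[0,T]$, the term $U_0$ is bounded and continuous, $\mathcal V$ preserves continuity, and $\|\mathcal VU(t)\|_\infty\leq C_T\int_0^t\|U\|_\infty$. Thus $U=\sum_k\mathcal V^kU_0$ is continuous.

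We have shown that $F=F^*\in\mathcal X_M$. For $D$ large enough, the estimate for $f$ is Proposition \ref{point}. The estimate for $\alpha,\rho,\sigma$ follows from \eqref{null} and Lemma \ref{good}, applied to $\LZ F=(E,B)$ and to its divergence free dual $(B,-E)$. \qed

\section{Modified scattering for the distribution function}\label{S6}

From now on $(f,F)$ is this solution. The previous estimates hold with $M$ replaced by $\Lambda$ and $\epsilon_M$ by $\eb\lesssim\min(1,\Lambda)$. Powers of $\Lambda$ multiplying $\eb$ are absorbed by increasing $D$ finitely many times.

\subsection{Spatial averages and the current density}
Let $g=\hZ^\beta f$ with $|\beta|\leq N-1$. Derivatives in $x$ integrate to zero, so \eqref{defh}, \eqref{defD} and \eqref{hb} give
$$\Big|\partial_t\int g\,\dr x\Big|=\frac1{v^0}\Big|\int\D\cdot h_\beta\,\dr x\Big|\lesssim\eb\,\frac{\ell^m}{(1+t)^2}\jv^{3-N_v}.$$
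Hence $\int g\,\dr x$ converges to a continuous function $Q^\beta_\infty$, at the rate stated in (a).

Let $g_\lambda=\lambda^3g(\lambda t,\lambda x,v)$, and let $\delta_0$ be the Dirac mass. As $\iint|z||g|\,\dr x\dr v\lesssim\ell^m$, we have
\begin{equation}\label{blow}
g_\lambda\rightharpoonup Q^\beta_\infty(v)\,\delta_0(z)\qquad\text{on }\{t>0\},\text{ as }\lambda\to\infty.
\end{equation}
Since $g_\lambda=\lambda^{-\beta_T}\hZ^\beta(f_\lambda)$, the limit is $0$ if $\beta_T\geq1$, and $\hZ^\beta(Q_\infty\delta_0(z))$ otherwise. Note that $\widehat\Omega_{0i}z=-z^i\hv$. On distributions $Q(v)\delta_0(z)$, the fields $\widehat\Omega_{0i}$, $\widehat\Omega_{jk}$ and $S$ therefore act on $Q$ as
$$v^0\partial_{v^i}+\hv^i,\qquad v^j\partial_{v^k}-v^k\partial_{v^j},\qquad-3.$$
This expresses $Q^\beta_\infty$ in terms of $Q_\infty$. All the $Q_\infty^\beta$ being continuous, $Q_\infty$ is $C^{N-1}$, and (a) is proved.

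By Proposition \ref{aver}, $|\partial_t(t^3J(g)(t,t\hv))|\lesssim\eb\,\ell^mt^{-2}$ for $t\geq1$. So $t^3J(g)^\mu(t,t\hv)$ converges, uniformly in $v$ and at the rate stated in (b). By \eqref{blow}, the limit is $\hv^\mu\jv^5Q^\beta_\infty(v)$. For $t\leq1$ the estimate is trivial. Finally, for $r\geq t$, multiply the bound of Proposition \ref{point} by $(\jv^2\jz/\tau_+)^4\gtrsim1$ and use \eqref{disp}. This proves (b).

\subsection{Self-similar profile of the electromagnetic field}
Let $G=\LZ F$ with $|\gamma|\leq N-1$. We first show that only $G^T$ matters inside the light cone. Let $\chi$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$, and set
$$\widetilde F=\Big(-\frac{Q_F}{4\pi}\nabla_x\frac{\chi(r-t)}r,\,0\Big).$$
The components of $\LZ\widetilde F$ are free waves which vanish for $r\leq t$. For $r\geq t+1$, $\widetilde F$ is the static vacuum solution $\overline F$. By \eqref{extra}, \eqref{init} and the Maxwell equations at $t=0$, we can apply \eqref{Kir} to $G^{\mathrm{hom}}-\LZ\widetilde F$ with $q=2+\delta$. Together with \eqref{bS}, this gives
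\begin{equation}\label{onlyT}
|G-G^T|\lesssim\Lambda\,\ell^m\tau_+^{-1}\tau_-^{-1-\delta}\qquad\text{for }r\leq t.
\end{equation}
Next, rescaling $y$ in \eqref{GS} and applying Proposition \ref{aver}, we find
$$|(S+2)G^T|=\bigg|\int_{|y|\leq t}\int\psi^T\,[(S+3)g]\,\frac{\dr v\dr y}{|y|^2}\bigg|\lesssim\eb\,\ell^mI_{2,4}\lesssim\eb\,\ell^m\tau_+^{-2}\tau_-^{-1}.$$
On the ray $x=t\hv$, we have $\tau_-\gtrsim t\jv^{-2}$. Therefore $|\partial_t(t^2G^T(t,t\hv))|\lesssim\eb\,\ell^m\jv^2t^{-2}$, and $t^2G^T(t,t\hv)$ has a continuous limit $G^\infty(v)$. By \eqref{GT} and \eqref{onlyT}, for $t\geq1$,
\begin{equation}\label{Ginf}
|G^\infty(v)|\lesssim\eb\log(2v^0),\qquad|t^2G(t,t\hv)-G^\infty(v)|\lesssim\Lambda\jv^4\ell^mt^{-\delta}.
\end{equation}

We now move from $t\hv$ to $z+t\hv$. If $t\geq C\jv^2\jz$ with $C$ large, then $\tau_-\gtrsim t\jv^{-2}$ on the segment between these points, by \eqref{gain}. As $|\partial G|\lesssim\Lambda\ell\,\tau_+^{-1}\tau_-^{-2}$, the function $t^2G$ varies on it by $O(\Lambda|z|\jv^4\ell\,t^{-1})$. If $t\leq C\jv^2\jz$, then $t^2|G|+|G^\infty|\lesssim\Lambda\jv^2\jz\lesssim\Lambda\jv^4\jz^2(1+t)^{-1}$. In both cases,
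\begin{equation}\label{prof}
|t^2G(t,z+t\hv)-G^\infty(v)|\lesssim\Lambda\jz^2\jv^4\ell^m(1+t)^{-\delta}.
\end{equation}

Let $|\gamma|+|\xi|+|\kappa|\leq N-1$. By \eqref{DZ}, $\D^\xi\partial_x^\kappa(t^2G)$ is a combination of components of the fields $t^2\mathcal L_{Z^\beta}G$, with coefficients polynomial in $(\hv,z)$ and of degree at most $|\xi|$ in $z$. By \eqref{prof}, it converges locally uniformly in $(z,v)$. In these coordinates $\D=v^0\nabla_v$ and $\partial_x=\partial_z$. So $G^\infty\in C^{N-1-|\gamma|}$, and $\D^\xi\partial_x^\kappa G^\infty$ is the same combination of the limits. We deduce, taking $z=0$ and using \eqref{Ginf} for the second bound,
\begin{equation}\label{Dprof}
|\D^\xi\partial_x^\kappa(t^2G-G^\infty)|\lesssim\Lambda\jz^{2+|\xi|}\jv^4\ell^m(1+t)^{-\delta},\qquad|\D^\xi\Gamma[G]|\lesssim\eb.
\end{equation}

Finally, define $G^{\mathrm{as}}(t,t\hv)=t^{-2}G^\infty(v)$. It is the locally uniform limit of $\lambda^2G(\lambda t,\lambda x)$ in $\{r<t\}$. As for \eqref{blow}, it follows that $G^{\mathrm{as}}=0$ if $\gamma_T\geq1$, and $G^{\mathrm{as}}=\LZ(F^{\mathrm{as}})$ otherwise. This completes the proof of (c). By homogeneity, we also get $(\mathcal L_SF)^\infty=0$.

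\subsection{Convergence along the modified characteristics}
For $G=\LZ F$, consider the remainder
$$\mathcal R[G]:=-K[G]\cdot\nabla_vf-\frac1t\,\Gamma[G]\cdot\nabla_xf=\frac1{tv^0}\,\Pi K[t^2G-G^\infty]\cdot\nabla_xf-\frac1{v^0}K[G]\cdot\D f,$$
where the equality comes from \eqref{defD}. We apply the Leibniz rule, \eqref{DZ}, \eqref{Dprof}, Proposition \ref{point} and the bound $|\mathcal L_{Z^\beta}G|\lesssim\Lambda t^{-2}\jv^2\jz$. For $t\geq1$ and $|\gamma|+|\xi|+|\kappa|\leq N-2$, this yields
\begin{equation}\label{rem}
|\D^\xi\partial_x^\kappa\mathcal R[G]|\lesssim\eb\,\ell^{2m}\,t^{-1-\delta}\jv^{5-N_v}\jz^{2+|\xi|-N_x}.
\end{equation}

Let $H(t,y,v)=f(t,\XC(t,y,v),v)$. By the Vlasov equation,
$$\partial_tH=\mathcal R[F](t,\XC,v).$$
Under this composition, $\partial_y$ acts as $\partial_x$, and $v^0\partial_{v^i}$ acts as $\D_i-\log(t)\,\D_i\Gamma[F]\cdot\nabla_x$. By \eqref{Dprof} and \eqref{rem}, each derivative $v^0\partial_{v^i}$ thus costs a factor $\jz+\ell$.

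At the point $\XC$, we have $z=y-\log(t)\Gamma[F]$. Hence $\jz+\ell\lesssim\ell\langle y\rangle$ and $\langle y\rangle\lesssim\ell\jz$. For $|\xi|+|\kappa|\leq N-2$, we obtain
$$\jv^{|\xi|}\,|\partial_v^\xi\partial_y^\kappa\partial_tH|\lesssim\eb\,\ell^{2m+|\xi|+N_x-2}\,t^{-1-\delta}\jv^{5-N_v}\langle y\rangle^{2+|\xi|-N_x}.$$
Since $2m+|\xi|+N_x-2\leq n$, integration in time proves (d). As $N_v-5>4$ and $N_x-2>3$, both $H$ and $v^0H$ converge in $L^1\cap L^\infty$ at the same rate.

\subsection{Modified commutators}
Let $Z$ be homogeneous. Set $G=\mathcal L_ZF$ if $Z\neq S$, and $G=\mathcal L_SF-F$ if $Z=S$. Then $\T_F\hZ f=-K[G]\cdot\nabla_vf$. Since $(\mathcal L_SF)^\infty=0$, we have $\hZ^{\mathrm{mod}}=\hZ-\log(t)\Gamma[G]\cdot\nabla_x$ in both cases. Consequently
$$\T_F\hZ^{\mathrm{mod}}f=\mathcal R[G]-\log(t)\,\T_F\big(\Gamma[G]\cdot\nabla_xf\big).$$
By \eqref{Dprof}, \eqref{gain} and Proposition \ref{point},
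$$\big|\T_F\big(\Gamma[G]\cdot\nabla_xf\big)\big|\lesssim|F||\nabla_xf|+|\partial F||\nabla_vf|\lesssim\Lambda\tau_-^{-2}\sum|\hZ f|\lesssim\eb\,\ell^mt^{-2}.$$
With \eqref{rem}, we get $|\T_F\hZ^{\mathrm{mod}}f|\lesssim\eb\,\ell^{2m}t^{-1-\delta}$. Integrating along characteristics from $t=1$ proves (e).

\section{Scattering result for the electromagnetic field}\label{S7}

\subsection{The radiation field}
We use the classical argument for free waves. Let $\phi$ be a Cartesian component of $\LZ F$, with $|\gamma|\leq N-3$. By \eqref{wave}, \eqref{KV} and Proposition \ref{aver}, $|\Box\phi|\lesssim\Lambda\tau_+^{-3}\tau_-^{-1}$. By \eqref{KV} and \eqref{H1},
$$|\underline LL(r\phi)|=\Big|r\,\Box\phi+\frac1r\sum_{j<k}\Omega_{jk}^2\phi\Big|\lesssim\Lambda\,\tau_+^{-2}\tau_-^{-1}.$$
Then \eqref{ray} gives $|L(r\phi)|\lesssim\Lambda\ell\,\tau_+^{-2}$. Integrating along outgoing rays, we find a continuous function $\Phi(u,\omega)$ such that
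$$|r\phi(t,x)-\Phi(t-r,e_r)|\lesssim\Lambda\,\tau_+^{-1}\log(2+\tau_+).$$
The Cartesian components of the null frame depend only on $e_r$, so the estimate in (f) follows.

Suppose that $|\gamma|\leq N-4$. Write $rZ\phi$ in terms of $r\phi$, in the coordinates $(u,t+r,\omega)$ where $u=t-r$ and $\omega=e_r$. Let $t+r\to\infty$ in the sense of distributions, using $\tau_+L(r\phi)\to0$. For $Z=\partial_t,\ \partial_{x^i},\ \Omega_{jk},\ S,\ \Omega_{0i}$, the limit is respectively
$$\partial_u\Phi,\qquad-\omega_i\partial_u\Phi,\qquad\Omega_{jk}\Phi,\qquad(u\partial_u-1)\Phi,\qquad(\nabla_\omega\Phi)_i-\omega_i(u\partial_u+1)\Phi.$$
These limits are continuous, so by induction the radiation fields of the $F_{\mu\nu}$ are $C^{N-3}$. They are determined linearly by $\ua^{\mathcal I^+}$, because $r\alpha$, $r\rho$ and $r\sigma$ tend to $0$. This completes the proof of (f).

\subsection{The asymptotic vacuum solution}
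Define the advanced potential and the advanced field by
$$A^\mu(t,x)=\frac1{4\pi}\int_{\R^3}J(f)^\mu(t+|y|,x-y)\,\frac{\dr y}{|y|},\qquad F^{\mathrm{adv}}=\big(-\nabla_xA^0-\partial_t\vec A,\ \nabla_x\times\vec A\,\big).$$
At the point $(t+|y|,x-y)$, the value of $\tau_+$ is at least $\max(\tau_+(t,x),|y|)$. By \eqref{crude}, we can therefore differentiate $N$ times under the integral. We get $\Box A=J(f)$, and $\partial_\mu A^\mu=0$ by conservation of charge. So $F^{\mathrm{adv}}$ solves the Maxwell equations with source $J(f)$, and $F^{\mathrm{vac}}:=F-F^{\mathrm{adv}}$ is a vacuum solution of class $C^{N-1}$.

This construction is covariant under Poincar\'e transformations and dilations. For $|\gamma|\leq N-1$, the components of $\LZ F^{\mathrm{adv}}$ are thus the advanced potentials of the right sides of \eqref{wave}.

Lemma \ref{ibp} remains true with $[g]=g(t+|y|,x-y,v)$ and any $R_2$, since this only changes the sign of $\nabla_y$ in its proof. We let $R_1\to0$ and $R_2\to\infty$. The outer boundary term is $O(R_2^{-2})$, so only the analogues of $G^T$ and $G^S$ remain. Proposition \ref{aver} and \eqref{crude} give
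$$|\LZ F^{\mathrm{adv}}|\lesssim\eb\int_{\R^3}\bigg(\frac1{(\tau_++|y|)^3\,|y|^2}+\frac1{(\tau_++|y|)^{9/2}\,|y|}\bigg)\dr y\lesssim\frac{\eb}{\tau_+^2}.$$
This proves (g).

\section{Conservation of the total energy}\label{S8}

The left side of (h) is the total energy. It is independent of $t$ by the usual local conservation law and the decay in Theorem \ref{Th1}. We compute its limit as $t\to\infty$. By Section \ref{S6},
$$\iint v^0f\,\dr x\dr v=\iint v^0H\,\dr y\dr v\longrightarrow\iint v^0f_\infty\,\dr y\dr v.$$
For the field, $|rF|\lesssim\Lambda(1+|t-r|)^{-1}$. Dominated convergence, \eqref{null} and (f) then give
$$\frac12\int|F|^2\dr x=\frac12\int_{-\infty}^t\int_{\mathbb S^2}|rF|^2\big(t,(t-u)\omega\big)\,\dr\omega\dr u\longrightarrow\frac14\int_\R\int_{\mathbb S^2}|\ua^{\mathcal I^+}|^2\,\dr\omega\dr u.$$
This proves (h), and completes the proof of Theorems \ref{Th2} and \ref{Th0}. \qed

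\end{document}
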